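\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title[Zoll magnetic systems]{Zoll magnetic systems on the two-torus:\\
an explicit construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asselle, Benedetti and Berti proved by a Nash--Moser argument that every
infinitesimal Zoll deformation of a flat two-torus with constant magnetic
field, within the class of integrable magnetic systems, is tangent to a smooth
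family of Zoll systems in that class. We give a short elementary proof of
their theorem. To each orientation-preserving diffeomorphism of the circle and
each positive number we associate an integrable magnetic system, by solving one
monotone scalar equation and performing one quadrature. This system is Zoll
because it has an explicit second first integral. The theorem follows by
differentiating the construction at the identity diffeomorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Let $\Sigma$ be a closed oriented surface. A Riemannian metric $g$ and a smooth
function $f\colon\Sigma\to\R$ form a \emph{magnetic system} $(g,f)$. Its
\emph{magnetic geodesics} are the curves, parametrized by arc length, whose
geodesic curvature equals $-f$ at every point. This note is about systems in
which all these curves close up.

\begin{dfn}{\bf (Zoll magnetic system)}
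We say that $(g,f)$ is \emph{Zoll} if a smooth change of time makes all the
magnetic geodesics periodic, with a common minimal period.
\end{dfn}

For $f=0$ one recovers Zoll metrics on the two-sphere. Zoll \cite{Zoll} wrote
down rotationally symmetric examples. Without symmetry, Funk \cite{Funk}
identified the admissible first-order deformations of the round metric, and
Guillemin \cite{Gui} realized all of them by the Nash--Moser theorem. A second
approach, through holomorphic discs, is due to LeBrun and Mason \cite{LM}.

For $f\neq0$ the basic examples have constant $f$ and constant curvature
$K>-f^2$. Three works go beyond them.
\begin{enumerate}
\item Asselle and Benedetti \cite{AB} found explicit Zoll systems with
non-constant $f$ on certain flat tori, singled out by the zeros of a Bessel
function.
\item Asselle, Benedetti and Berti \cite{ABB} proved the analogue of
Guillemin's theorem for integrable systems on the two-torus, which is
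Theorem~\ref{thm:main} below. Their proof is a Nash--Moser argument based on
tame estimates for sums of Fourier integral operators.
\item Bohr and Paternain \cite{BP} constructed Zoll magnetic systems on
surfaces of every genus, by deforming families of holomorphic discs in ruled
surfaces. Their existence result \cite[Theorem~A]{BP} is not restricted to
symmetric systems, and it is not formulated in terms of a prescribed
first-order deformation.
\end{enumerate}
Our purpose is to prove the theorem of \cite{ABB} by a direct construction,
closer in spirit to Zoll's than to Guillemin's.

\smallskip
{\bf Integrable magnetic systems on the two-torus.}
Put $\T:=\R/2\pi\Z$. By a \emph{pair} $(A,B)$ we mean two smooth functions
$A\colon\R\to(0,+\infty)$ and $B\colon\R\to\R$ such that $A$ and $B-\id$ are
$2\pi$-periodic. As in \cite{ABB}, a pair defines the integrable magnetic
system
\[
g=\diff x^2+A(x)^2\,\diff y^2,\qquad f=\frac{B'(x)}{A(x)},
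\qquad (x,y)\in\T\times\T .
\]
Adding a constant to $B$ does not change this system. For a constant $A_*>0$,
the pair $(A_*,\id)$ gives a flat metric and a constant magnetic function.

\smallskip
{\bf Main result.}
Let
\begin{equation}\label{e:J1}
J_1(z):=\frac1{2\pi}\int_\T e^{iz\sin\theta}e^{-i\theta}\,\diff\theta
\end{equation}
be the Bessel function of order one. For $A_*>0$, let $V_{A_*}$ be the space of
those $(\alpha,\beta)\in C^\infty(\T)\times C^\infty(\T)$ whose Fourier
coefficients satisfy
\begin{equation}\label{e:V}
J_1'(kA_*)\,\widehat\alpha(k)-iJ_1(kA_*)\,\widehat\beta(k)=0,
\qquad\forall\,k\in\Z\setminus\{0\}.
\end{equation}
This is the Zoll condition linearized at $(A_*,\id)$, see \cite{ABB}.

\begin{thm}\label{thm:main}
{\bf (Integrable Zoll magnetic systems, \cite{ABB})}
Let $A_*>0$ and $(\alpha,\beta)\in V_{A_*}$. There are $\delta>0$ and a smooth
family $(a(\tau),b(\tau))\in C^\infty(\T)\times C^\infty(\T)$,
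$\tau\in(-\delta,\delta)$, such that every pair
$(A_*+a(\tau),\,\id+b(\tau))$ is Zoll and
\[
(a(0),b(0))=(0,0),\qquad
\frac{\diff}{\diff\tau}\Big|_{\tau=0}(a(\tau),b(\tau))=(\alpha,\beta).
\]
\end{thm}

The proof given here has the following features.
\begin{enumerate}
\item {\bf (Tools)} It uses Fourier series, Bessel's differential equation and
the implicit function theorem for one real unknown. No result of
\cite{AB,ABB,BP} is needed.
\item {\bf (No smallness)} The underlying construction,
Theorem~\ref{thm:explicit}, is not perturbative.
\item {\bf (Analyticity)} If $\alpha$ and $\beta$ are real-analytic, then our
family is given by a convergent power series in $\tau$, see
Remark~\ref{r:analytic}.
\end{enumerate}

{\bf The construction.}
Let $\mathcal D$ be the set of smooth functions $h\colon\R\to\R$ such that
$h'>0$ and $h-\id$ is $2\pi$-periodic. These are the lifts of the
orientation-preserving diffeomorphisms of $\T$. We write
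$\langle\,\cdot\,\rangle$ for the average over $\theta\in\T$ and, for
$h\in\mathcal D$ and $(r,t)\in\R^2$, we set
\begin{equation}\label{e:UW}
U(r,t):=\av{h(t+r\sin\theta)},\qquad
W(r,t):=r\,\av{h(t+r\sin\theta)\sin\theta}.
\end{equation}

\begin{thm}\label{thm:explicit}
{\bf (Zoll systems from circle diffeomorphisms)}
Let $h\in\mathcal D$ and $c>0$. There are a unique pair $(A,B)$ with $B(0)=0$
and a unique constant $\kappa>0$ such that
\begin{equation}\label{e:system}
W\big(A(x),B(x)\big)=c,\qquad
A(x)\,\frac{\diff}{\diff x}\,U\big(A(x),B(x)\big)=\kappa,
\qquad\forall\,x\in\R .
\end{equation}
The pair $(A,B)$ is Zoll. If $h$ and $c$ depend smoothly on a real parameter,
then so do $A$, $B$ and $\kappa$.
\end{thm}

{\bf Ideas of proof.}
Let $\varphi$ be the angle between the velocity and $\partial_x$. Every pair
has the first integral $I=B(x)+A(x)\sin\varphi$. When $|A'|<B'$, this forces
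$x$ to return to its initial value after a full turn of $\varphi$, and only
the drift in $y$ remains to be controlled. This reduction comes from
\cite{AB}. In \cite{ABB} the vanishing of the drift is then treated as a
nonlinear equation for $(A,B)$.

We instead prescribe a function $h$ and look for a pair such that the conjugate
Fourier series $Y$ of $h\circ I$, in the variable $\varphi$, satisfies
$\dot Y=-\kappa\dot y$ along the flow. Then $\kappa y+Y$ is conserved and there
is no drift. The point is that $\dot Y$ involves only the Fourier modes $0$ and
$\pm1$ of $h\circ I$. The requirement therefore reduces to the two scalar
equations \eqref{e:system}, which can be solved directly.

Several ingredients are borrowed. The formula for $\dot Y$
(Lemma~\ref{lem:Y}) is a special case of the commutator formula of Pestov and
Uhlmann \cite{PU} for the fibrewise Hilbert transform, in its magnetic version,
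see \cite{Ain}. We reprove it by the Fourier decomposition of Guillemin and
Kazhdan \cite{GK}. Fourier expansions of first integrals of magnetic flows on
the torus were studied by Bialy and Mironov \cite{BM}. Detecting the Zoll
property by fibrewise holomorphic first integrals is the principle behind
\cite{LM,BP}, and $h\circ I+i(\kappa y+Y)$ is such an integral on the universal
cover. Finally, $U$ is Poisson's classical solution of the radial wave equation
in the plane. The contribution of this note is the observation that, in the
integrable class, these ideas lead to the solvable system \eqref{e:system}, and
that its solutions realize all of $V_{A_*}$.

\smallskip
{\bf Structure of the paper.}
Section~\ref{sec:integral} shows that \eqref{e:system} implies the Zoll
property, and Section~\ref{sec:solve} solves \eqref{e:system}.
Section~\ref{sec:V} parametrizes $V_{A_*}$. Theorem~\ref{thm:main} is deduced
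in Section~\ref{sec:main}.

\smallskip
{\bf Notation.}
The elements of $C^\infty(\T)$ are real-valued, and
$\widehat u(k):=\frac1{2\pi}\int_\T u(x)e^{-ikx}\,\diff x$. The subscripts $r$
and $t$ denote partial derivatives. A family of functions is smooth if it is
jointly smooth in the parameter and the variable.

\section{The second first integral}\label{sec:integral}

Fix a pair $(A,B)$ and $h\in\mathcal D$. A unit-speed curve with velocity
$\cos\varphi\,\partial_x+A^{-1}\sin\varphi\,\partial_y$ has geodesic curvature
$\dot\varphi+A'\dot y$. Hence the magnetic geodesics are the solutions of
\begin{equation}\label{e:motion}
\dot x=\cos\varphi,\qquad \dot y=\frac{\sin\varphi}{A(x)},\qquad
\dot\varphi=-\frac{B'(x)+A'(x)\sin\varphi}{A(x)} .
\end{equation}
On functions of $(x,\varphi)\in\R\times\T$, differentiation along the flow is
the real vector field
\[
X:=\cos\varphi\;\partial_x-\frac{B'+A'\sin\varphi}{A}\;\partial_\varphi .
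\]
The function $I(x,\varphi):=B(x)+A(x)\sin\varphi$ satisfies $XI=0$, and so
$F:=h\circ I$ satisfies $XF=0$. Expand
\[
F=\sum_{n\in\Z}F_n(x)e^{in\varphi}=F^-+F_0+F^+,\qquad
F^\pm:=\sum_{\pm n\geq1}F_n(x)e^{in\varphi}.
\]
Since $F$ is smooth, these series converge locally uniformly with all their
derivatives. Since $F$ is real, \eqref{e:UW} gives
\begin{equation}\label{e:modes}
F_0=U(A,B),\qquad \operatorname{Im}(AF_1)=-W(A,B).
\end{equation}

\begin{lem}\label{lem:Y}
{\bf (Derivative of the conjugate series)}
The smooth function $Y:=2\operatorname{Im}F^+$ on $\R\times\T$ satisfies
\[
XY=-\frac1A\,\frac{\diff}{\diff x}W(A,B)
-\sin\varphi\;\frac{\diff}{\diff x}U(A,B).
\]
\end{lem}

\begin{proof}
For any function $u(x)$ and any $n\in\Z$,
\[
X(ue^{in\varphi})
=\frac12\Big(u'+n\frac{A'}{A}u\Big)e^{i(n-1)\varphi}
-in\frac{B'}{A}\,u\,e^{in\varphi}
+\frac12\Big(u'-n\frac{A'}{A}u\Big)e^{i(n+1)\varphi}.
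\]
Thus $X$ shifts Fourier modes by at most one. In particular $XF^+$ has no
negative modes and $XF^-$ has no positive modes. The zero mode of $XF^+$ comes
from $F_1e^{i\varphi}$ alone and equals $(AF_1)'/(2A)$. Moreover $XF=0$ gives
$XF^+=-F_0'\cos\varphi-XF^-$, so the positive modes of $XF^+$ reduce to
$-\frac12F_0'e^{i\varphi}$. Therefore
\[
2XF^+=\frac{(AF_1)'}{A}-F_0'\,e^{i\varphi}.
\]
Take imaginary parts and use \eqref{e:modes}.
\end{proof}

\begin{prop}\label{prop:zoll}
{\bf (Zoll criterion)}
Suppose that $|A'|<B'$ and that \eqref{e:system} holds for some constants $c$
and $\kappa\neq0$. Then $(A,B)$ is Zoll.
\end{prop}

\begin{proof}
Lemma~\ref{lem:Y} and \eqref{e:system} give $XY=-\kappa\sin\varphi/A$. By
\eqref{e:motion}, both $I(x,\varphi)$ and $\kappa y+Y(x,\varphi)$ are then
constant along every solution $(x,y,\varphi)\colon\R\to\R^3$.

By assumption $\partial_xI=B'+A'\sin\varphi>0$. We change time by multiplying
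the right-hand sides of \eqref{e:motion} by $A/\partial_xI$, which is a smooth
positive function on the unit tangent bundle of the torus. In the new time
$\dot\varphi=-1$, so $\varphi$ returns to its initial value in $\T$ for the
first time at time $2\pi$. At that time $x$ returns as well, because $I$ is
conserved and strictly increasing in $x$. So does $y$, because
$\kappa y+Y(x,\varphi)$ is conserved and $\kappa\neq0$. Thus every orbit has
minimal period $2\pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:solve}

We shall use twice the following integration by parts, valid for any
$q\in C^1(\R)$:
\begin{equation}\label{e:parts}
\av{q(t+r\sin\theta)\sin\theta}=r\,\av{q'(t+r\sin\theta)\cos^2\theta}.
\end{equation}

\begin{lem}\label{lem:UW}
{\bf (Properties of $U$ and $W$)}
The functions $U-t$ and $W$ are $2\pi$-periodic in $t$, and
\[
W_r=rU_t,\qquad W_t=rU_r,\qquad |U_r|<U_t,\qquad U_t\geq\min h'>0 .
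\]
\end{lem}

\begin{proof}
Periodicity follows from $h(t+2\pi)=h(t)+2\pi$ and
$\langle\sin\theta\rangle=0$. With $h$ and $h'$ evaluated at $t+r\sin\theta$,
we have $U_t=\langle h'\rangle$ and $U_r=\langle h'\sin\theta\rangle$. This
gives the inequalities and $W_t=rU_r$. Finally, by \eqref{e:parts},
\[
W_r=\langle h\sin\theta\rangle+r\langle h'\sin^2\theta\rangle
=r\langle h'\cos^2\theta\rangle+r\langle h'\sin^2\theta\rangle=rU_t .
\qedhere
\]
\end{proof}

{\bf Step 1: the first equation.}
We have $W(0,t)=0$ and $W_r\geq r\min h'$ for $r>0$. Hence, for every $t$,
there is exactly one $\rho(t)>0$ with $W(\rho(t),t)=c$. The function $\rho$ is
$2\pi$-periodic by uniqueness and smooth by the implicit function theorem. By
Lemma~\ref{lem:UW},
\begin{equation}\label{e:rho}
\rho'=-\frac{W_t}{W_r}=-\frac{U_r}{U_t}\in(-1,1),
\end{equation}
where the partial derivatives are evaluated at $(\rho(t),t)$. The first
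equation in \eqref{e:system} says exactly that $A=\rho\circ B$.

\smallskip
{\bf Step 2: the second equation.}
By \eqref{e:rho}, the function
\[
w(t):=\rho(t)\,\frac{\diff}{\diff t}\,U(\rho(t),t)
=\rho\,U_t\,\big(1-(\rho')^2\big)
\]
is positive and $2\pi$-periodic. For $A=\rho\circ B$ the second equation in
\eqref{e:system} reads $w(B)B'=\kappa$. Together with $B(0)=0$, this is
equivalent to $\int_0^{B(x)}w(t)\,\diff t=\kappa x$. Since a pair must have
$B(2\pi)=2\pi$, the only candidate is
\begin{equation}\label{e:solution}
\kappa=\widehat w(0),\qquad B=\xi^{-1},\qquad A=\rho\circ B,
\qquad\text{where}\quad \xi(t):=\frac1\kappa\int_0^tw(s)\,\diff s .
\end{equation}
Conversely, $\xi$ belongs to $\mathcal D$, hence so does $B$. Thus
\eqref{e:solution} defines a pair, and this pair solves \eqref{e:system}.

\smallskip
{\bf Conclusion.}
By \eqref{e:rho} we have $|A'|=|\rho'(B)|\,B'<B'$, so $(A,B)$ is Zoll by
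Proposition~\ref{prop:zoll}. If $h$ and $c$ depend smoothly on a parameter,
then so does $\rho$, by the implicit function theorem and $W_r>0$. The same
then holds for $w$, $\kappa$ and $\xi$, and, since $\xi'>0$, for $B$ and $A$.
\qed

\section{The space $V_{A_*}$}\label{sec:V}

Since $\langle e^{iz\sin\theta}\cos\theta\rangle=0$, formula \eqref{e:J1} and
its derivative read
\begin{equation}\label{e:Jav}
\av{e^{iz\sin\theta}\sin\theta}=iJ_1(z),\qquad
\av{e^{iz\sin\theta}\sin^2\theta}=J_1'(z).
\end{equation}
In particular $J_1$ is real and odd on $\R$, with $|J_1|\leq1$, $|J_1'|\leq1$
and $J_1'(0)=\frac12$. We also recall Bessel's equation
\cite[Chapter~II]{Wat},
\begin{equation}\label{e:ode}
z^2J_1''+zJ_1'+(z^2-1)J_1=0 .
\end{equation}
As in \cite{ABB}, we need a lower bound for $E:=J_1^2+(J_1')^2$. Any polynomial
bound is enough for us.

\begin{lem}\label{lem:E}
{\bf (Lower bound)}
For every $A_*>0$ there is $m>0$ such that $E(z)\geq mz^{-2}$ whenever
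$|z|\geq A_*$.
\end{lem}

\begin{proof}
The function $E$ is even. For $z>0$, equation \eqref{e:ode} gives
\[
E'=2J_1'(J_1+J_1'')=-\frac2z\,(J_1')^2+\frac2{z^2}\,J_1J_1'
\geq-\Big(\frac2z+\frac1{z^2}\Big)E .
\]
Hence $z^2e^{-1/z}E(z)$ is non-decreasing on $(0,+\infty)$. It is positive for
small $z$, because $E(0)=\frac14$. Its value $m$ at $z=A_*$ is therefore
positive, and $z^2E(z)\geq m$ for $z\geq A_*$.
\end{proof}

\begin{lem}\label{lem:p}
{\bf (Parametrization of $V_{A_*}$)}
For every $(\alpha,\beta)\in V_{A_*}$ there is $p\in C^\infty(\T)$ such that
\begin{equation}\label{e:p}
\begin{aligned}
\alpha(x)&=\widehat\alpha(0)-\av{p(x+A_*\sin\theta)\sin\theta},\\
\beta(x)&=\widehat\beta(0)-\av{p(x+A_*\sin\theta)\sin^2\theta}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Set $\widehat p(0):=0$ and
\[
\widehat p(k):=
\frac{iJ_1(kA_*)\,\widehat\alpha(k)-J_1'(kA_*)\,\widehat\beta(k)}{E(kA_*)},
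\qquad k\neq0 .
\]
Since $J_1$ is real and odd, $\widehat p(-k)=\overline{\widehat p(k)}$. By
Lemma~\ref{lem:E},
\begin{equation}\label{e:decay}
|\widehat p(k)|\leq m^{-1}A_*^2\,k^2
\big(|\widehat\alpha(k)|+|\widehat\beta(k)|\big).
\end{equation}
So these are the Fourier coefficients of a function $p\in C^\infty(\T)$. Using
\eqref{e:V} we find
\[
-iJ_1(kA_*)\,\widehat p(k)=\widehat\alpha(k),\qquad
-J_1'(kA_*)\,\widehat p(k)=\widehat\beta(k),\qquad\forall\,k\neq0 .
\]
In view of \eqref{e:Jav}, this is \eqref{e:p} written in Fourier coefficients.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $(\alpha,\beta)\in V_{A_*}$ and let $p$ be given by Lemma~\ref{lem:p}. Set
\[
h_\tau:=\id+\tau p,\qquad
c_\tau:=\tfrac12A_*^2+\tau A_*\widehat\alpha(0).
\]
Choose $\delta>0$ with $\delta\max|p'|\leq1$ and
$2\delta|\widehat\alpha(0)|\leq A_*$. For $|\tau|<\delta$ we have
$h_\tau\in\mathcal D$ and $c_\tau>0$. Theorem~\ref{thm:explicit} then provides
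a smooth family of Zoll pairs $(A_\tau,B_\tau)$, with $B_\tau(0)=0$, and
constants $\kappa_\tau$ solving \eqref{e:system}. The functions \eqref{e:UW}
associated with $h_\tau$ are
\[
U(r,t)=t+\tau\av{p(t+r\sin\theta)},\qquad
W(r,t)=\tfrac12r^2+\tau r\av{p(t+r\sin\theta)\sin\theta}.
\]
At $\tau=0$ the solution of \eqref{e:system} is $(A_0,B_0)=(A_*,\id)$, with
$\kappa_0=A_*$.

Let $\tilde\alpha$, $\tilde\beta$, $\tilde\kappa$ be the derivatives of
$A_\tau$, $B_\tau$, $\kappa_\tau$ with respect to $\tau$ at $\tau=0$. The
functions $\tilde\alpha$ and $\tilde\beta$ are $2\pi$-periodic, and
$\tilde\beta(0)=0$. Differentiating the two equations \eqref{e:system} at
$\tau=0$ gives
\begin{equation}\label{e:lin}
\tilde\alpha+\langle p\sin\theta\rangle=\widehat\alpha(0),\qquad
\tilde\alpha+A_*\big(\tilde\beta'+\langle p'\rangle\big)=\tilde\kappa,
\end{equation}
where $p$ and $p'$ are evaluated at $x+A_*\sin\theta$. The first equation and
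\eqref{e:p} show that $\tilde\alpha=\alpha$. By \eqref{e:parts} we can also
write $\tilde\alpha=\widehat\alpha(0)-A_*\langle p'\cos^2\theta\rangle$.
Inserting this in the second equation, and using \eqref{e:p} again, we get
\[
\tilde\kappa-\widehat\alpha(0)
=A_*\big(\tilde\beta'+\langle p'\sin^2\theta\rangle\big)
=A_*\,(\tilde\beta-\beta)' .
\]
A periodic function with constant derivative is constant, so
$\tilde\beta=\beta-\beta(0)$.

Since adding a constant to $B_\tau$ does not change the magnetic system, the
family
\[
a(\tau):=A_\tau-A_*,\qquad b(\tau):=B_\tau-\id+\tau\beta(0)
\]
has all the required properties. \qed

\begin{rem}\label{r:analytic}
If $\alpha$ and $\beta$ are real-analytic, their Fourier coefficients decay
exponentially. By \eqref{e:decay} so do those of $p$, and $p$ is real-analytic.
The averages \eqref{e:UW}, the implicit function $\rho$, and the integration
and inversion in \eqref{e:solution} all preserve analyticity. Hence $a$ and $b$
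are real-analytic in $(\tau,x)$. Since $\T$ is compact, their Taylor series in
$\tau$ converge, uniformly in $x$, for small $|\tau|$.
\end{rem}

\end{document}
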